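# Prescribed Bott-Chern forms and the fibre of Beilinson's regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the Gauss-Bonnet theorem for higher algebraic $K$-theory. On a smooth projective variety, the higher Bott-Chern forms of a flag of hermitian vector bundles can be prescribed exactly, subject only to the cocycle relation and to the algebraicity of the Chern classes. We deduce that the flags whose Bott-Chern forms vanish give a model of the homotopy fibre of Beilinson's regulator. Thus the higher arithmetic $K$-groups are, integrally, the homotopy groups of a subcomplex of Waldhausen's construction.

## Introduction.

The purpose of this paper is to construct higher arithmetic $K$-theory out of hermitian vector bundles alone.

The Gauss-Bonnet theorem constrains the curvature of a metric. One may ask, as Kazdan and Warner did for surfaces ([K-W]), whether there are further constraints. For secondary forms this question was studied by Simons and Sullivan ([S-S]). They showed that, modulo exact forms, every odd form is a Chern-Simons form on a trivial bundle. From this they deduced that differential $K$-theory is generated by bundles with connection. Pingali and Takhtajan ([P-T]) proved an analogue of the first statement for the classical Bott-Chern forms ([B-C]), modulo $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$.

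Burgos and Wang ([B-W]) extended the Gauss-Bonnet theorem to higher algebraic $K$-theory. Let $S(X)$ be Waldhausen's simplicial set of flags of hermitian vector bundles, so that $K_n(X)=\pi_{n+1}S(X)$. They attach to each flag a higher Bott-Chern form, lying in a complex $\mathfrak D_*$ that computes absolute Hodge cohomology. They prove that this cocycle represents Beilinson's regulator.

One of their motivations came from Arakelov geometry. The group $\widehat K_0(X)$ of Gillet and Soulé ([G-S]) is generated by hermitian bundles and by differential forms. Deligne and Soulé ([De], [So]) proposed to define the higher groups by the homotopy fibre of the regulator, and Burgos and Wang hoped that their forms would lead to a concrete definition. Several constructions have since been given ([Ta], [Fe], [B-T], [Sc]). In each of them the differential forms are adjoined to $K$-theory as extra data.

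We show that nothing needs to be adjoined. Call a flag *flat* if the Bott-Chern forms of all its faces of dimension at least two vanish. The flat flags form a simplicial subset $S^\flat(X)\subset S(X)$, and we prove that
$$\widehat K_n(X)=\pi_{n+1}S^\flat(X),\qquad n\ge0 .$$
More generally, for any subcomplex $\mathfrak A\subset\mathfrak D$ containing the constant $1$, the flags whose forms lie in $\mathfrak A$ give the homotopy fibre of the regulator with values in $\mathfrak D/\mathfrak A$ (Theorem 5.3). This includes Takeda's groups. It also shows that $K$-theory itself can be computed using only flags whose forms are harmonic.

The analytic input is Theorem 4.1. For $m\ge1$, every element of $\mathfrak D_m$ is the Bott-Chern form of $m+1$ metrics on a trivial bundle. Here we need an equality of forms, in all weights at once, and this is a nonlinear system of partial differential equations. We invert its linearization by a differential operator, in the manner of Gromov ([Gr]), and apply the Nash-Moser theorem.

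These results describe the fibre of the regulator but do not estimate its size, so they leave Beilinson's conjectures open. We treat only projective varieties.

The paper is organized as follows. In §1 we collect what we need from [B-W]. In §2 we write the Bott-Chern form of a chain of metrics as a real integral. In §3 we compute its leading Taylor coefficient, and in §4 we solve the prescription problem. In §5 we identify the fibre of the regulator. In §6 we compare it with the known arithmetic $K$-groups.

## §1 Bott-Chern forms of flags.

In this section we fix the notation and recall the known results that we shall use.

(1.1) Let $X$ be either a smooth projective complex variety, or a flat projective scheme over $\mathbb Z$ with smooth generic fibre. We call the second case arithmetic. We write $M=X(\mathbb C)$ and assume that it has pure dimension.

Let $\mathfrak D_0(M)$ be the direct sum, over $p\ge0$, of the spaces of closed $(p,p)$-forms that are $(2\pi i)^p$ times a real form. For $m\ge1$ put
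$$\mathfrak D_m(M)=\bigoplus_p\Big((2\pi i)^{p-1}E^{2p-m-1}_{\mathbb R}(M)\cap\bigoplus_{a,b<p}E^{a,b}(M)\Big).$$
We call $p$ the weight. This is the complex $\bigoplus_p\mathfrak W^{2p-m}(M,p)$ of [B-W, 6.1], and we denote its differential by $\delta$. For $m\ge1$, $\mathfrak D_m(M)$ is the space of all smooth sections of a real vector bundle.

In the complex case we put $\mathfrak D=\mathfrak D(M)$. In the arithmetic case, let $\sigma$ be the complex conjugation of $M$, and write $\omega^\sigma=\overline{\sigma^*\omega}$. Then $\mathfrak D$ is the subcomplex of invariant forms, and metrics are required to be invariant. In both cases $H_m(\mathfrak D)$ is the target of Beilinson's regulator $\rho$ on $K_m(X)$.

(1.2) An element of $S_n=S_n(X)$, called a flag, is a diagram $(E_{i,j})_{0\le i\le j\le n}$ of hermitian bundles on $X$ such that $E_{i,i}=0$ and all the sequences $E_{i,j}\to E_{i,k}\to E_{j,k}$ are short exact. No compatibility is imposed on the metrics.

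We use the following small model of the category of hermitian bundles. An object is a finite list of hermitian bundles, standing for their orthogonal sum, and a morphism is a matrix of morphisms. Concatenation of lists makes $S$ a simplicial monoid, whose law we write $\oplus$.

(1.3) Let $t_1,\dots,t_m$ be the coordinates of $(\mathbb P^1)^m$, and let $\epsilon$ be the coordinate of $I=[-1,1]$. Put
$$r_i=\log|t_i|^2,\qquad \lambda_i=(\epsilon+1)\frac{dt_i}{t_i}+(\epsilon-1)\frac{d\bar t_i}{\bar t_i}+r_i\,d\epsilon,\qquad T_m=\frac1{2^{m+1}}\int_I\lambda_1\wedge\dots\wedge\lambda_m .$$
Up to a sign depending on $m$, $T_m$ is the form $I'(W_m)$ of [B-W]; see the proof of [B-W, 6.14].

To $E\in S_{m+1}$, Burgos and Wang attach an exact $m$-cube $\operatorname{Cub}E$ and a form $\operatorname{ch}(E)\in\mathfrak D_m$. For $m=0$ this is the Chern character form $\operatorname{ch}_0=\operatorname{tr}\exp(-\text{curvature})$. We normalize the signs of $\delta$ so that (a) below holds.

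**Theorem 1.1** ([B-W, §4, 5.2, 6.13, 6.15] and, for (e), [Ta, §4]).

*(a) $\delta\operatorname{ch}(E)=\sum(-1)^i\operatorname{ch}(\partial_iE)$.*

*(b) The induced map $K_m(X)=\pi_{m+1}S\to H_m(\mathfrak D)$ is $\rho$.*

*(c) If the quotients in $\operatorname{Cub}E$ carry the induced metrics, then*
$$\operatorname{ch}(E)=\pm(2\pi i)^{-m}\int_{(\mathbb P^1)^m}\operatorname{ch}_0(\operatorname{tr}_m\operatorname{Cub}E)\wedge T_m,$$
*where $\operatorname{tr}_m$ is the transgression bundle of [B-W, §3].*

*(d) For $E\in S_2$, the class of $\operatorname{ch}(E)$ in $\widetilde A(X)=\mathfrak D_1/\delta\mathfrak D_2$ is, up to normalization, the Bott-Chern class used in [G-S].*

*(e) If $E$ is degenerate, then $\operatorname{ch}(E)=0$.*

Each step in the construction of $\operatorname{ch}$ commutes with orthogonal sums. Hence
$$\operatorname{ch}(E\oplus E')=\operatorname{ch}(E)+\operatorname{ch}(E').\tag1$$

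(1.4) In the arithmetic case, let $E$ be a flag on $X$ whose metrics are not necessarily invariant. On $M$, the flag $E\otimes_{\mathbb Z}\mathbb Z[i]$ is the sum of two copies of $E$, exchanged by conjugation. Give the first copy the metrics of $E$ and the second the conjugate metrics, and make the copies orthogonal. We obtain a flag with invariant metrics and with form $\operatorname{ch}(E)+\operatorname{ch}(E)^\sigma$. We call it the *double* of $E$.

## §2 Chains of metrics.

In this section we make $\operatorname{ch}$ explicit on the simplest flags. We fix $m\ge1$.

(2.1) Let $V$ be the trivial bundle of rank $N$. Let $H_0,\dots,H_m$ be smooth functions with values in the positive hermitian $N\times N$ matrices. We regard them as metrics on the dual bundle $V^\vee$.

Let $E_{0,j}$ be $V$ with the metric dual to $H_{j-1}$, the maps between these bundles being the identity, and let $E_{i,j}=0$ for $i>0$. We denote the form of this flag by $\operatorname{ch}(H_0,\dots,H_m)$. Put
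$$u_i=\frac1{1+|t_i|^2},\qquad v_j=u_1\cdots u_j,\qquad H=H_0+\sum_{j=1}^mv_j\,(H_j-H_{j-1}).$$
Let $1+2\omega_i$ be the Chern character form of $\mathcal O(2)$ on the $i$-th projective line.

**Proposition 2.1.** *Let $F$ be the curvature of the connection $\theta=H^{-1}\partial H$. Then*
$$\operatorname{ch}(H_0,\dots,H_m)=\pm(2\pi i)^{-m}\int_{(\mathbb P^1)^m}\operatorname{tr}e^{F}\wedge\prod_i(1+2\omega_i)\wedge T_m.\tag2$$

*Proof.* By [B-W, 4.5], the vertex $\alpha\in\{-1,0,1\}^m$ of $\operatorname{Cub}E$ is zero if some $\alpha_i=1$. Otherwise it is $V$ with dual metric $H_j$, where $j$ is the number of zeros at the beginning of $\alpha$. In particular 1.1(c) applies.

Consider an edge $V\to V\to0$ with dual metrics $H',H''$. Write $t=x/y$. The transgression of this edge is the cokernel of
$$V\to V(1)\oplus V(1),\qquad s\mapsto(ys,xs).$$
The map $(a,b)\mapsto xa-yb$ identifies the cokernel with $V\otimes\mathcal O(2)$, the dual metric of $V$ being $(1-u)H'+uH''$. Iterating as in [B-W, (3.7)], we find that $\operatorname{tr}_m\operatorname{Cub}E$ is $V\otimes\mathcal O(2,\dots,2)$, with dual metric $H$ on $V$. ∎

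Formula (2) makes sense on any complex manifold $U$. Since $T_m$ is integrable, it defines a nonlinear differential operator of order two, smooth as a function of the jets. This operator commutes with holomorphic pull-backs. It vanishes if $H_m=H_{m-1}$, as the substitution $t_m\mapsto1/t_m$ shows.

(2.2) Let us integrate out the arguments of the $t_i$. Write $R=\sum r_i\,\partial/\partial r_i$.

**Proposition 2.2.** *Let $G$ be the curvature of the connection*
$$H^{-1}\partial_UH+\frac{1-\epsilon}2H^{-1}d_rH-\frac12H^{-1}(RH)\,d\epsilon\tag3$$
*on $U\times\mathbb R^m\times I$. The component of weight $p$ of (2) is*
$$\operatorname{ch}^{(p)}=c\int_{\mathbb R^m\times I}\big(\operatorname{tr}G^p+\varrho\wedge d\epsilon\wedge\operatorname{tr}G^{p-1}\big),\tag4$$
*where $c\neq0$ is a constant and $\varrho$ is a constant multiple of $\sum r_i\,du_i$.*

*Proof.* Consider the forms on $U\times(\mathbb C^*)^m$ that are invariant under the compact torus. Let $\iota$ be the algebra morphism that fixes the functions of $r$ and the forms on $U$, and satisfies
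$$\iota\frac{dt_i}{t_i}=d\frac{(1-\epsilon)r_i}2,\qquad\iota\frac{d\bar t_i}{\bar t_i}=d\frac{(1+\epsilon)r_i}2 .$$
It commutes with $d$. Since $\lambda_i=d(\epsilon r_i+2\sqrt{-1}\arg t_i)$, we have $\Xi\equiv\iota\Xi$ modulo the $\lambda_i$ for every invariant form $\Xi$. Moreover $\iota\Xi$ contains no $d\arg t_i$. So the integral of $\Xi\wedge\lambda_1\wedge\dots\wedge\lambda_m$ over the torus is $\pm(4\pi i)^m\iota\Xi$.

Now $\iota\theta$ is the connection (3), and $\iota\omega_i$ is a constant multiple of $r_i\,du_i\wedge d\epsilon$. In particular $\iota(\omega_i\wedge\omega_j)=0$. This gives (4). ∎

In (4) and in the integrals of §3, the coefficients are smooth functions of the bounded quantities $u_i$ and $Ru_i$. Each $dr_i$ comes with a factor $O((1+|r_i|)e^{-|r_i|})$. Therefore these integrals converge absolutely and may be differentiated with respect to parameters.

## §3 Infinitesimal Bott-Chern forms.

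In this section we show that the variations of $\operatorname{ch}$ satisfy no linear relation with constant coefficients.

(3.1) Let $U=\mathbb C^{\dim M}$. Let $\Lambda=\bigoplus_p\Lambda_p$ be the real vector space of forms with constant coefficients in $\mathfrak D_m(U)$, graded by the weight. Fix $p$ with $\Lambda_p\ne0$. Fix a complex form $\psi$ with constant coefficients, of degree complementary to $2p-m-1$.

Let $g$ be a hermitian quadratic form on $U$, and put $\gamma=\bar\partial\partial g$. Let $A_1,\dots,A_m$ be smooth compactly supported functions with values in the hermitian matrices. For small real $\tau_1,\dots,\tau_m$ put
$$H_j=e^g(1+\tau_1A_1+\dots+\tau_jA_j),$$
$$B(A_1,\dots,A_m)=\int_U\psi\wedge\frac{\partial^m}{\partial\tau_1\cdots\partial\tau_m}\Big|_{\tau=0}\operatorname{ch}^{(p)}(H_0,\dots,H_m).$$

**Proposition 3.1.** *If $B=0$ for every rank and all $g,A_1,\dots,A_m$, then $\psi\wedge\Lambda_p=0$.*

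The rest of the section is devoted to the proof.

(3.2) Let $\Omega$ be a small ball around $0$ in $\mathbb R^m$, with coordinates $s_j$, and put $Q=1+\sum s_jA_j$. On $U\times\Omega\times I$ consider the connection
$$\Theta=\partial g+Q^{-1}\partial_UQ+\frac{1-\epsilon}2\,Q^{-1}d_sQ,$$
with curvature $\mathbf F$. For a scalar or matrix function $A$ on $U$, write
$$\lambda(A)=(\epsilon+1)\partial A+(\epsilon-1)\bar\partial A+A\,d\epsilon .$$
Expanding $d\Theta+\Theta\wedge\Theta$ at $s=0$ gives
$$\mathbf F|_{s=0}=\gamma+\frac12\sum_jds_j\wedge\lambda(A_j)-\frac{1-\epsilon^2}4\Big(\sum_jA_j\,ds_j\Big)^2.\tag5$$
Let $\Phi$ be the coefficient of $ds_1\wedge\dots\wedge ds_m$ in $\operatorname{tr}\mathbf F^p$ at $s=0$. It is a form on $U\times I$, and it is alternating in the $A_j$.

**Lemma 3.2.** *There is a constant $c'\ne0$ such that*
$$\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,B(A_{\pi1},\dots,A_{\pi m})=c'\int_{U\times I}\psi\wedge\Phi .$$

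*Proof.* Let $v:\mathbb R^m\to\Omega$ be the map $s_j=\tau_jv_j(r)$. The connection (3) is $v^*\Theta+Z\,d\epsilon$, where
$$Z=-\tfrac12\sum_j\tau_j\,(Rv_j)\,v^*(Q^{-1}A_j).$$
By the Bianchi identity and $d\epsilon\wedge d\epsilon=0$, the integrand of (4) is
$$v^*\operatorname{tr}\mathbf F^p+p\,d\operatorname{tr}(Z\,v^*\mathbf F^{p-1})\wedge d\epsilon+\varrho\wedge d\epsilon\wedge v^*\operatorname{tr}\mathbf F^{p-1}.\tag6$$

In the first term, the coefficient of $\tau_1\cdots\tau_m$ in the part of top degree on $\mathbb R^m$ is $dv_1\wedge\dots\wedge dv_m\wedge\Phi$. The map $(v_1,\dots,v_m)$ is a diffeomorphism onto the simplex $1>v_1>\dots>v_m>0$. So this term gives the right hand side of the lemma. Let us see that the other two terms disappear under alternation.

Write $\nu_j=(-1)^{j-1}ds_1\wedge\dots\widehat{ds_j}\dots\wedge ds_m$, and let $\nu'_j$ be the same expression in the $dv_i$.

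We multiply the second term by $\psi$ and integrate over $U\times I$. This operation commutes with $d$ up to sign, because $\psi$ is closed, $Z$ has compact support in $U$, and $d\epsilon$ restricts to zero on $\partial I$. Up to a constant we obtain $d\sum_j\tau_j(Rv_j)\,v^*\zeta_j$, where
$$\zeta_j=\int_{U\times I}\psi\wedge\operatorname{tr}(Q^{-1}A_j\mathbf F^{p-1})\wedge d\epsilon$$
is an $(m-1)$-form on $\Omega$. Let $c_j$ be the coefficient of $\nu_j$ in $\zeta_j$ at $0$. The contribution to $B$ is a constant multiple of
$$\sum_jc_j\int_{\mathbb R^m}d\big((Rv_j)\,\nu'_j\big).$$
Permuting the $A_j$ amounts to permuting the coordinates $s_j$. Hence
$$c_j(A_{\pi1},\dots,A_{\pi m})=\operatorname{sgn}(\pi)\,c_{\pi j}(A_1,\dots,A_m).\tag7$$
Thus alternation replaces each $c_j$ by $(m-1)!\sum_ic_i$. What remains is a multiple of $\int d\,i_R(dv_1\wedge\dots\wedge dv_m)$. This is zero by Stokes' theorem, since $dv_1\wedge\dots\wedge dv_m$ decays exponentially.

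In the third term we may subtract $N\gamma^{p-1}$ from $\operatorname{tr}\mathbf F^{p-1}$, since this only changes a term independent of $\tau$. The difference has compact support in $U$, and
$$\xi=\int_{U\times I}\psi\wedge(\operatorname{tr}\mathbf F^{p-1}-N\gamma^{p-1})\wedge d\epsilon=\sum_j\xi_j\nu_j$$
is a closed form on $\Omega$. The contribution to $B$ is a constant multiple of $\sum_jc_j\int\varrho\wedge v_j\nu'_j$, where now $c_j=\partial\xi_j/\partial s_j(0)$. Formula (7) holds again, and $\sum c_j=0$ because $\xi$ is closed. So the alternation vanishes. ∎

(3.3) *Proof of Proposition 3.1.* Put
$$q=\max(1,m-p+1),\qquad l=\max(0,p-m),\qquad k=m-2q+1 .$$
Then $k\ge0$, $p=q+k+l$ and $2p-m-1=k+2l$. Moreover $q=1$ or $l=0$.

Choose constant hermitian matrices $Y_1,\dots,Y_{2q-1}$ such that
$$\beta=\sum_\pi\operatorname{sgn}(\pi)\operatorname{tr}(Y_{\pi1}\cdots Y_{\pi(2q-1)})\ne0 .$$
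This is possible in rank $2q-1$. Indeed $\beta$ is complex multilinear, hermitian matrices span all matrices over $\mathbb C$, and $\beta=2q-1$ on the elementary matrices $e_{12},e_{23},\dots,e_{2q-1,1}$.

Let $b,f_1,\dots,f_k,\chi$ be real functions with compact support, with $\chi=1$ near the support of $b$. Take
$$(A_1,\dots,A_m)=(bY_1,\ \chi Y_2,\dots,\chi Y_{2q-1},\ f_1\mathrm{Id},\dots,f_k\mathrm{Id}).$$
The form $\Phi$ is linear in $A_1$, so we may compute it where $\chi=1$.

Write (5) as $\gamma+\mathbf F'+\mathbf F''$. Here $\mathbf F'$ is the scalar part involving the $f_j$, and $\mathbf F''$ involves $ds_1,\dots,ds_{2q-1}$. A monomial that contributes to $\Phi$ has $k$ factors $\mathbf F'$ and between $q$ and $2q-1$ factors $\mathbf F''$. Since $q=1$ or $l=0$, it has exactly $q$ factors $\mathbf F''$ and $l$ factors $\gamma$. Exactly one of the factors $\mathbf F''$ contributes its part linear in $ds$.

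A cyclic permutation of odd length is even. So, by cyclicity of the trace, the coefficient of $ds_1\wedge\dots\wedge ds_{2q-1}$ in $\operatorname{tr}(\mathbf F'')^q$ is a nonzero constant times
$$\beta\,(1-\epsilon^2)^{q-1}\big(\lambda(b)+(2q-2)\,b\,d\epsilon\big).$$

Let $J$ be the operator that multiplies the forms of type $(i,j)$ by
$$\int_I(1-\epsilon^2)^{q-1}(\epsilon+1)^i(\epsilon-1)^j\,d\epsilon .$$
The integrand has constant sign, so $J$ is invertible. We multiply the previous expression by $\gamma^l\wedge\lambda(f_1)\wedge\dots\wedge\lambda(f_k)$ and integrate over $I$. We find that $\int_I\Phi$ is a nonzero constant times $\gamma^l\wedge J\eta$, where
$$\eta=(2q-1)\,b\,df_1\wedge\dots\wedge df_k+\sum_{j=1}^k(-1)^jf_j\,db\wedge df_1\wedge\dots\widehat{df_j}\dots\wedge df_k .$$
Modulo differentials of compactly supported forms,
$$\eta\equiv(2q-1+k)\,b\,df_1\wedge\dots\wedge df_k .$$
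Since $\psi$, $\gamma$ and $J$ have constant coefficients, Lemma 3.2 and the hypothesis give
$$\int_Ub\;\psi\wedge\gamma^l\wedge J(df_1\wedge\dots\wedge df_k)=0 .$$

Take the $f_j$ linear near the support of $b$, and polarize in $g$. It follows that $\psi$ annihilates every product of $l$ constant $(1,1)$-forms with a constant $k$-form. These products span the forms of type $(i,j)$ with $i+j=k+2l$ and $i,j\ge l$. These are exactly the types that occur in $\Lambda_p$. ∎

## §4 Prescribed forms.

The aim of this section is to prove the following result and its analogue in degree zero.

**Theorem 4.1.** *Let $m\ge1$. Every $\eta\in\mathfrak D_m$ is equal to $\operatorname{ch}(H_0,\dots,H_m)$ for some metrics on a trivial bundle.*

In the arithmetic case it is enough to realize $\eta/2$ by arbitrary metrics and take the double. So we work in $\mathfrak D_m(M)$. The proof applies to any compact complex manifold.

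(4.1) We begin on $U=\mathbb C^{\dim M}$. For a chain $\mathbf H=(H_0,\dots,H_m)$, a constant hermitian matrix $Y$ and a real function $\varphi$, put
$$L_{\mathbf H,Y}(\varphi)=\frac d{d\tau}\Big|_{\tau=0}\operatorname{ch}(H_0,\dots,H_{m-1},H_m+\tau\varphi Y).$$
This operator can be written uniquely as
$$L_{\mathbf H,Y}(\varphi)=\sum_{|\nu|\le2}\partial^\nu(a_\nu\varphi),\tag8$$
where the $\partial^\nu$ are real partial derivatives and the $a_\nu$ are functions with values in $\Lambda$. The *coefficient vector* $(a_\nu(x))_\nu$ is a smooth function of $Y$ and of the $4$-jet of $\mathbf H$ at $x$. This function does not depend on $x$.

Let $W\subset\bigoplus_\nu\Lambda$ be the real span of all coefficient vectors, in all ranks. Let $W'\subset W$ be the span of those that come from chains with $H_m=H_{m-1}$. We call such chains *stationary*. By means of (8) we regard the elements of $W$ as operators with constant coefficients.

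**Lemma 4.2.** *There are $D_1,\dots,D_n\in W'$ and linear differential operators $\varphi_i:\mathfrak D_m(U)\to C^\infty(U,\mathbb R)$ such that $\eta=\sum_iD_i(\varphi_i(\eta))$ for all $\eta$.*

*Proof.* Pulling back a chain by the dilation of ratio $c>0$ multiplies the part of $a_\nu(0)$ of degree $j$ by $c^{j-|\nu|}$. Hence $W'$ is graded by $j-|\nu|$, and its image under $(a_\nu)\mapsto a_0$ is a graded subspace of $\Lambda$.

Suppose that this image does not contain $\Lambda_p$. Then there is a constant form $\psi$, with $\psi\wedge\Lambda_p\neq0$, that annihilates the weight $p$ part of the image. By (8),
$$\int_U\psi\wedge L_{\mathbf H,Y}(\varphi)^{(p)}=0$$
for every stationary chain and every compactly supported $\varphi$. In the notation of (3.1), the chain at $\tau_m=0$ is stationary. So the derivative in $\tau_m$ at $\tau_m=0$ integrates to zero against $\psi$, for all small $\tau_1,\dots,\tau_{m-1}$. Thus $B=0$, contradicting Proposition 3.1.

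Therefore the image is all of $\Lambda$. Let $(e_i)$ be a homogeneous basis of $\Lambda$, and choose homogeneous $D_i\in W'$ with $a_0=e_i$. Then $D_i(\varphi)-\varphi e_i$ is a sum of forms of degree larger than $\deg e_i$. So the operator $\sum\varphi_ie_i\mapsto\sum D_i(\varphi_i)$ is the identity plus a nilpotent operator. Its inverse is a differential operator. ∎

(4.2) Fix a finite cover of $M$ by holomorphic charts and a subordinate partition of unity $(\chi)$. We say that a chain on $M$ *spans* $W$ if, in each chart and at each point of $\operatorname{supp}\chi$, its coefficient vectors span $W$ as $Y$ varies.

**Lemma 4.3.** *There is a chain that spans $W$, and a stationary chain that spans $W'$.*

*Proof.* At a given point, finitely many jets suffice to span. Each of them extends to a chain on $M$, which can be taken stationary if the jet comes from a stationary chain. The coefficient vectors of these chains lie in $W$ (resp. $W'$) at every point of the chart, so they still span near the given point. By compactness finitely many chains suffice everywhere. Take their orthogonal sum, and use (1) with block diagonal matrices $Y$. ∎

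Let $\mathbf H$ span $W$ or $W'$, and let $(Y_a)$ be a basis of the hermitian matrices. Near $\operatorname{supp}\chi$ we can write the coefficient vector of $D_i$ as a linear combination of those of the $L_{\mathbf H,Y_a}$. We choose the solution $(c_{ia})_a$ of least euclidean norm. Then
$$D_i(\varphi)=\sum_aL_{\mathbf H,Y_a}(c_{ia}\varphi).$$
So every $\eta\in\mathfrak D_m(M)$ satisfies
$$\eta=\sum_aL_{\mathbf H,Y_a}\Big(\sum_{\chi,i}c_{ia}\,\varphi_i(\chi\eta)\Big).\tag9$$

The condition of spanning $W$ is open in the $C^4$ topology, because every coefficient vector lies in $W$. On this open set the $c_{ia}$ are smooth functions of the $4$-jet of $\mathbf H$.

(4.3) We use the Nash-Moser theorem in the following form ([Ha, III.1.1.3]). A smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses. On a compact manifold, spaces of smooth sections are tame, and nonlinear differential operators are smooth tame maps ([Ha, II.1.3, II.2.2]).

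*Proof of Theorem 4.1.* Let $\mathcal M\subset\mathfrak D_m(M)$ be the set of forms of chains of all ranks. By (1) it is a submonoid.

Choose a chain $\mathbf H$ spanning $W$, and put
$$P(H)=\operatorname{ch}(H_0,\dots,H_{m-1},H).$$
For $H$ near $H_m$, formula (9) gives a right inverse of $DP(H)$ that is a differential operator in $(H,\eta)$. Hence the image of $P$ contains a neighbourhood of $P(H_m)$. So the interior $O$ of $\mathcal M$ is not empty. Note that $O+\mathcal M\subset O$.

Next, let $\ell$ be a continuous linear form with $\ell\ge0$ on $\mathcal M$. The form of a stationary chain is zero, so at such a chain $\ell\circ\operatorname{ch}$ attains its minimum. Therefore $\ell(L_{\mathbf H,Y}(\varphi))=0$ for every stationary $\mathbf H$. Formula (9), applied to a stationary chain spanning $W'$, now shows that $\ell=0$.

Let $C$ be the open convex cone of positive linear combinations of elements of $O$. Suppose that $0\notin C$. By the Hahn-Banach theorem there is a continuous linear form $\ell$ that is positive on $C$. For $x\in O$ and $y\in\mathcal M$ we have $\ell(x+ny)>0$ for all $n\geq 0$. So $\ell\ge0$ on $\mathcal M$, and then $\ell=0$, which is absurd.

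Thus $\sum c_ix_i=0$ for some $x_i\in O$ and $c_i>0$. Moving $x_1$ slightly, we may assume that the $c_i$ are rational, and then that they are integers. It follows that $0\in O$. Finally, any $\eta$ is $n\cdot(\eta/n)$ with $\eta/n\in O$ for large $n$. ∎

(4.4) Let $\mathfrak D'_0\subset\mathfrak D_0$ be the group of forms whose class in $H_0(\mathfrak D)$ lies in $\rho(K_0(X))$.

**Proposition 4.4.** *For every $\omega\in\mathfrak D'_0$ there is a hermitian bundle $E$ on $X$ such that $\operatorname{ch}_0(E)-\omega$ is a constant integer.*

*Proof.* We first allow metrics that are not invariant. Let $\mathcal N\subset\mathfrak D_0(M)/\mathbb Z$ be the monoid of Chern character forms of bundles defined on $X$.

Suppose that $0\to E'\to\mathcal O^n\to E''\to0$ is exact, with metrics induced by a constant metric on $\mathcal O^n$. Then
$$\operatorname{ch}_0(E')+\operatorname{ch}_0(E'')=n.\tag{10}$$
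Indeed, the sequence is pulled back from a Grassmannian, and there an exact form invariant under the unitary group is zero.

Embed $X$ in a projective space $\mathbb P$, and give $\mathcal O(1)$ the Fubini-Study metric. Apply (10) to the Euler sequence and take the $k$-th power. We see that $\operatorname{ch}_0(\mathcal O(-k))$ has an opposite in $\mathcal N$.

Now take $m=1$ and a chain $(H_0,H_1)$ spanning $W$, on a trivial bundle $V$. For large $k$, the $L^2$ metric on $H^0(M,V(k))$ defined by $H_1$ induces a quotient metric on $V(k)$, and so a metric on $V$. After multiplication by suitable constants, these metrics converge in the $C^\infty$ topology to the metric we started from. This is the leading term of the Bergman kernel expansion ([Ca], [Wa]).

The spanning condition is open, and $H^0(\mathbb P,\mathcal O(k))^N\otimes\mathbb C$ maps onto $H^0(M,V(k))$ for large $k$. So we may assume that $V(k)$, with the metric given by $H_1$, is the quotient in a sequence as in (10) that is defined on $X$. Twisting by $\mathcal O(-k)$, we see that the Chern character form $\operatorname{ch}(H_1)$ has an opposite in $\mathcal N$.

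With $P$ as in (4.3), we have $\operatorname{ch}(H)-\operatorname{ch}(H_1)=\pm\delta(P(H)-P(H_1))$. Hence $\mathcal N$ contains $\delta\eta$ for all $\eta$ near $0$, and therefore for all $\eta\in\mathfrak D_1(M)$. Taking doubles, the proposition follows for $\omega\in\delta\mathfrak D_1$.

It remains to see that every class in $K_0(X)/\mathbb Z[\mathcal O]$ is the class of a bundle. The Euler sequence shows this for $-[\mathcal O(-k)]$. An exact sequence $0\to E'\to\mathcal O(-k)^n\to E\to0$ then shows it for $-[E]$. ∎

## §5 The fibre of the regulator.

In this section we show that the strict fibre of the Bott-Chern cocycle computes its homotopy fibre.

(5.1) Let $\mathfrak A\subset\mathfrak D$ be a subcomplex of abelian groups with $1\in\mathfrak A_0$.

**Definition 5.1.** We denote by $S^{\mathfrak A}\subset S$ the set of flags all of whose faces of positive dimension, including the flag itself, have their form in $\mathfrak A$. We write $S^\flat=S^{\mathfrak D_0}$, where $\mathfrak D_0$ is regarded as a subcomplex concentrated in degree zero.

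For a chain complex $C$, let $\mathcal K(C)$ be the associated simplicial abelian group. An $n$-simplex of $\mathcal K(C)$ is a morphism from the normalized chain complex of $\Delta^n$ to $C$. By the Dold-Kan theorem, $\pi_n\mathcal K(C)=H_n(C)$. Moreover, evaluation on the top cell identifies the quotient of $\mathcal K(C)_n$ by its degenerate subgroup with $C_n$.

Let $\overline C$ be the complex with $\overline C_n=\mathfrak D_{n-1}/\mathfrak A_{n-1}$ for $n\ge1$ and $\overline C_0=0$. Let $C\subset\overline C$ be the subcomplex obtained by replacing $\overline C_1$ with the image of $\mathfrak D'_0$. By 1.1(a), 1.1(e) and (1), taking the forms of all the faces of a flag defines a morphism of simplicial monoids
$$f:S\longrightarrow\mathcal K(C),\qquad f^{-1}(0)=S^{\mathfrak A}.$$

**Proposition 5.2.** *The map $f$ is surjective in each degree.*

*Proof.* This is trivial in degree $0$. Assume it in degree $n-1$. The image of $S_n$ is a monoid that contains each group $s_i\mathcal K(C)_{n-1}$. So it contains the degenerate subgroup. It also maps onto $C_n$, by Proposition 4.4 if $n=1$ and by Theorem 4.1 if $n\ge2$. ∎

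For $\mathfrak A=\mathbb Z$, this says that the forms of all the faces of a flag can be prescribed simultaneously, apart from the ranks. The only conditions are 1.1(a) and the algebraicity of the Chern classes.

**Theorem 5.3.** *The sequence $S^{\mathfrak A}\to S\to\mathcal K(C)$ is a homotopy fibration. Consequently $S^{\mathfrak A}$ is weakly equivalent to the base component of the homotopy fibre of the regulator $S\to\mathcal K(\overline C)$, and there is an exact sequence*
$$\cdots\to K_{n+1}(X)\xrightarrow{\rho}H_{n+1}(\mathfrak D/\mathfrak A)\to\pi_{n+1}S^{\mathfrak A}\to K_n(X)\xrightarrow{\rho}H_n(\mathfrak D/\mathfrak A)\to\cdots$$
*ending with $K_0(X)\to H_0(\mathfrak D/\mathfrak A)$.*

*Proof.* For $y\in\mathcal K(C)_n$, let $S_y=\Delta^n\times_{\mathcal K(C)}S$. Its simplices are the pairs $(a,E)$ with $a:[k]\to[n]$, $E\in S_k$ and $f(E)=a^*y$.

By the simplicial form of Quillen's Theorem B ([Wal, 1.4.B]), it is enough to show that every map $S_{a^*y}\to S_y$ is a weak equivalence. For this it suffices to show that the fibre $S^{\mathfrak A}$ over any vertex of $\Delta^n$ maps to $S_y$ by a weak equivalence. We use translations, as Gillet and Grayson do in [G-G].

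By Proposition 5.2 there are $e,e'\in S_n$ with $f(e)=y$ and $f(e')=-y$. Define
$$\begin{aligned}\phi&:\Delta^n\times S^{\mathfrak A}\to S_y,&(a,E)&\mapsto(a,E\oplus a^*e),\\ \phi'&:S_y\to\Delta^n\times S^{\mathfrak A},&(a,E)&\mapsto(a,E\oplus a^*e').\end{aligned}$$
Both composites have the form $(a,E)\mapsto(a,E\oplus a^*z)$ with $f(z)=0$. Let $T$ be the source of such a map. The map factors as
$$T\to T\times\Delta^n\to T,\qquad(a,E)\mapsto(a,E,a),\qquad(a,E,b)\mapsto(a,E\oplus b^*z).$$
Since $\Delta^n$ is contractible, the first arrow is homotopic, after realization, to the inclusion $T\times\{0\}\subset T\times\Delta^n$. On $T\times\{0\}$ the second arrow is the identity, because $S_0=\{0\}$.

Hence $\phi$ and $\phi'$ are inverse homotopy equivalences. Over a vertex, $\phi$ is the inclusion of the fibre. This proves the first assertion.

The map $\mathcal K(C)\to\mathcal K(\overline C)$ is injective on $\pi_1$ and bijective on the higher homotopy groups. Also $S^{\mathfrak A}$ is connected. This gives the second assertion. The exact sequence then follows from 1.1(b). ∎

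(5.2) Let us give two consequences for ordinary $K$-theory. Fix a Kähler metric on $M$, invariant in the arithmetic case. The harmonic forms in $\mathfrak D$ form a subcomplex $\mathfrak H$ with zero differential. By Hodge theory $\mathfrak D/\mathfrak H$ is acyclic. So Theorem 5.3 gives the following.

**Corollary 5.4.** *The inclusion $S^{\mathfrak H}\subset S$ is a weak equivalence. Thus the $K$-theory of $X$ is computed by the flags all of whose Chern character forms and Bott-Chern forms are harmonic.*

The next result is the converse of the Gauss-Bonnet theorem 1.1(b).

**Corollary 5.5.** *Let $x\in K_n(X)$ with $n\ge1$, and let $\omega\in\mathfrak D_n$ be any cycle representing $\rho(x)$. Then $x$ is represented by the union of a single flag $e\in S_{n+1}$ with $\operatorname{ch}(e)=\omega$ and a disc in $|S^\flat|$. Moreover, $\rho(x)=0$ if and only if $x$ is represented by a sphere in $|S^\flat|$.*

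*Proof.* Take $\mathfrak A=\mathfrak D_0$. By Proposition 5.2 there is a flag $e$ with form $\omega$ whose proper faces are flat. By Theorem 5.3 the map $\pi_{n+1}(S,S^\flat)\to\pi_{n+1}\mathcal K(C)$ is bijective. So $e$ and $x$ have the same relative class, and a relative homotopy between them traces out the required disc.

The last assertion follows from the exact sequence, because $H_n(\mathfrak D)\to H_n(\mathfrak D/\mathfrak D_0)$ is injective for $n\ge1$. ∎

## §6 Arithmetic $K$-groups.

In this section we apply the above results to the existing definitions of arithmetic $K$-theory.

(6.1) The group $\widehat K_0(X)$ of [G-S] is generated by the hermitian bundles and by the group $\widetilde A(X)$. For each exact sequence $\xi:0\to E'\to E\to E''\to0$, the element
$$\chi(\xi)=[E']+[E'']-[E]$$
is identified with the Bott-Chern class of $\xi$. By 1.1(d) we may normalize this class to be that of $\operatorname{ch}(\xi)$.

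**Theorem 6.1.** *The group $\widehat K_0(X)$ is the abelian group generated by the hermitian bundles, with a relation $\chi(\xi)=0$ for each exact sequence whose Bott-Chern form vanishes identically. That is, $\widehat K_0(X)=\pi_1S^\flat$.*

*Proof.* Since $S^\flat$ is a simplicial monoid, $\pi_1S^\flat$ is abelian. So it has the stated presentation, and it maps to $\widehat K_0(X)$. Let us construct the inverse map.

An orthogonally split sequence is a sum of two degenerate simplices, so it is flat. Therefore $\chi$, taken with values in $\pi_1S^\flat$, is additive for $\oplus$.

Given $\eta\in\mathfrak D_1$, use Theorem 4.1 to choose sequences $\xi$ and $\xi'$ with forms $\eta$ and $-\eta$. Then $\xi\oplus\xi'$ is flat, and so $\chi(\xi)=-\chi(\xi')$. Hence $a(\eta)=\chi(\xi)$ does not depend on the choice of $\xi$, and $a$ is a homomorphism.

By Theorem 4.1 again, every element of $\delta\mathfrak D_2$ is $\delta\operatorname{ch}(E)$ for some $E\in S_3$. Its image under $a$ is $\sum(-1)^i\chi(\partial_iE)=0$. So $a$ factors through $\widetilde A(X)$. Together with the identity on bundles, it gives the inverse map. ∎

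(6.2) For $n\ge1$, the group $\widehat K_n(X)$ of Deligne and Soulé is $\pi_{n+1}$ of the homotopy fibre of the regulator $S\to\mathcal K(\mathfrak D_{*-1})$; see [Ta] and [Fe]. In this range it does not change if $\mathfrak D$ is replaced by $\mathfrak D/\mathfrak D_0$. Theorems 5.3 and 6.1 therefore give the result announced in the introduction.

**Theorem 6.2.** *For all $n\ge0$ there are natural isomorphisms $\widehat K_n(X)\cong\pi_{n+1}S^\flat(X)$.*

(6.3) Takeda ([Ta]) defines larger groups $\widehat K^T_n(X)$. An element is represented by a pair $(h,\omega)$, where $h$ is a pointed cellular map from the $(n+1)$-sphere to $|S|$ and $\omega\in\mathfrak D_{n+1}/\delta\mathfrak D_{n+2}$. Two pairs are identified if there is a cellular homotopy between the maps whose Bott-Chern form is, with a fixed sign, the difference of the forms. He proves that the sequence
$$K_{n+1}(X)\to\mathfrak D_{n+1}/\delta\mathfrak D_{n+2}\to\widehat K^T_n(X)\to K_n(X)\to0\tag{11}$$
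is exact.

**Theorem 6.3.** *Let $\mathfrak A=\bigoplus_{m\le n}\mathfrak D_m$. Then $h\mapsto(h,0)$ induces an isomorphism $\pi_{n+1}S^{\mathfrak A}\cong\widehat K^T_n(X)$. In particular, every class in $\widehat K^T_n(X)$ has a representative with $\omega=0$.*

*Proof.* A cellular homotopy inside $|S^{\mathfrak A}|$ has Bott-Chern form zero, so the map is well defined.

We have $H_n(\mathfrak D/\mathfrak A)=0$ and $H_{n+1}(\mathfrak D/\mathfrak A)=\mathfrak D_{n+1}/\delta\mathfrak D_{n+2}$. So Theorem 5.3 places $\pi_{n+1}S^{\mathfrak A}$ in a sequence with the same outer terms as (11). Its connecting map sends $\omega$ to the boundary $h$ of a cellular disc in $|S|$ whose form is $\omega$. This disc is a homotopy that identifies $(h,0)$ with $(0,\pm\omega)$. Thus the two sequences are compatible up to sign, and the five lemma concludes the proof. ∎
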